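\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{paragraf}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}

\title[A short proof of Gotzmann persistence]{A short proof of Gotzmann
persistence for finite modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

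\begin{document}

\begin{abstract}
We give a short proof, using only linear algebra and basic properties of local
rings, of Gotzmann's persistence theorem for modules with constant Hilbert
polynomial over an arbitrary ring. The description of the Quot scheme of points
by one Fitting ideal on a Grassmannian follows.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give a short, self-contained proof of a theorem
of S\ae d\'en St\aa hl \cite[Corollary~4.3]{SS}.

\begin{thmx}\label{thm:a}
Consider the polynomial ring $S=A[X_0,\dots,X_r]$ over any commutative ring
$A$, and a quotient $Q=S^{\oplus p}/N$ by a graded submodule $N$ generated in
degrees at most $d$. Assume that the $A$-modules $Q_d$ and $Q_{d+1}$ are both
locally free of rank $n$, where $n\le d$. Then the same holds for $Q_t$ whenever
$t\ge d$.
\end{thmx}

For $p=1$ and noetherian $A$, this is the case of a constant Hilbert polynomial
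in Gotzmann's persistence theorem \cite{Got}. For arbitrary $p$ it is due to
Gasharov \cite[Theorem~4.2]{Gas} when $A$ is a field, and to Skjelnes
\cite[Proposition~5.1]{Skj} when $r=1$ and $A$ is noetherian. The proof in
\cite{SS} controls the fibers of $Q$ by Gasharov's theorem. It then constructs a
special monomial basis of $Q_d$, and compares the Fitting ideals of the modules
$Q_t$ by column reductions in their presentation matrices. Another route,
suggested in \cite{SS}, combines Gasharov's theorem with a bound on the
regularity; Dellaca \cite{Del} constructs Quot schemes along such lines.

Theorem~\ref{thm:a} matters in geometry because it gives equations for Quot
schemes. Skjelnes \cite{Skj} described the Quot scheme of points inside a
Grassmannian by an infinite sequence of Fitting ideals, and S\ae d\'en St\aa hl
showed that the first of them is enough \cite[Theorem~5.2]{SS}. We recover this
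as well.

\begin{thmx}\label{thm:b}
Suppose that $A$ is noetherian, that $V$ is a finitely generated projective
$A$-module, and that $0\le n\le d$. Denote by $G$ the Grassmannian of locally
free rank $n$ quotients of $(\Sym^dV)^{\oplus p}$, and by $\mathcal R$ its
universal subsheaf. For $s\ge1$, put
\[
\mathcal E_{d+s}=\operatorname{coker}\bigl(\mathcal R\otimes_A\Sym^sV
\longrightarrow\fO_G\otimes_A(\Sym^{d+s}V)^{\oplus p}\bigr).
\]
Then the Quot scheme $\Quot^n$ of flat quotients of $\fO_{\PP(V)}^{\oplus p}$
with Hilbert polynomial $n$ is the closed subscheme of $G$ defined by
$\Fitt_{n-1}(\mathcal E_{d+1})$.
\end{thmx}

Our proof of Theorem~\ref{thm:a} shows that multiplication by a generic linear
form $\ell$ identifies all the modules $Q_t$ with $t\ge d$. There are two steps.
First, a descending chain of $d+1$ inclusions in a vector space of dimension at
most $d$ must contain an equality, and this forces $\ell Q_{d-1}=Q_d$
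(Lemma~\ref{lem:chain}). Second, from the inverse of
$\ell\colon Q_d\to Q_{d+1}$ one can write down the inverse in the next degree
(Proposition~\ref{prop:inverse}). The argument uses no theorem on the growth of
Hilbert functions, not even over a field, and it needs no monomial orders,
regularity or Fitting ideals. The equality of Fitting ideals
\cite[Theorem~3.5]{SS}, on which the original proof rests, becomes a
consequence, and holds without its hypothesis on the Hilbert polynomials of the
fibers (Theorem~\ref{thm:fitting}).

Both steps have predecessors. Approaching persistence through a general
hyperplane is an idea of Green \cite{Gre}. The statement of
Lemma~\ref{lem:chain} is known: for algebras it is the case of one linear form
in a theorem of Eakin and Sathaye \cite{ES}, which Caviglia \cite{Cav} derived
from Green's hyperplane restriction theorem, and Green's theorem was extended to
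modules in \cite{Gas,Grc}. Our chain can be seen as an unwinding of the
induction on the degree in \cite{ES,Gre}. Proposition~\ref{prop:inverse} is a
relative of the regularity criterion of Bayer and Stillman \cite{BS} and of
Mourrain's commutation criterion for border bases \cite{Mou}; the latter was
applied to Hilbert schemes of points, together with Gotzmann's theorem, in
\cite{ABM}. What we contribute is a direct proof of each step, and the
observation that the two together suffice over every ring.

\section{Generic linear forms in degree $d$}

\begin{paragraf}\label{setup}
Throughout, $A$ is a commutative ring, $S=A[X_0,\dots,X_r]$ has its standard
grading, and $M=S^{\oplus p}$ has a basis $e_1,\dots,e_p$ in degree zero. We fix
an integer $d\ge0$ and a graded quotient $Q=M/N$. Thus each $Q_t$ is a finitely
generated $A$-module, $Q_t=0$ for $t<0$, and $Q_{t+s}=S_sQ_t$ for $s,t\ge0$. For
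a linear form $\ell\in S_1$ it follows that
\begin{equation}\label{eq:onto}
\ell Q_{d-1}=Q_d\quad\Longrightarrow\quad
\ell Q_{t-1}=Q_t\ \text{ for all }t\ge d,
\end{equation}
since then $Q_t=S_{t-d}Q_d=\ell S_{t-d}Q_{d-1}\subseteq\ell Q_{t-1}$.

For an $A$-algebra $B$, the module $Q\otimes_AB$ is the quotient of
$M\otimes_AB$ by the submodule generated by the image of $N$. A bound on the
degrees of the generators of $N$ therefore survives any base change.

Finally, let $u=(u_{ij})$, where $0\le i\le d$ and $0\le j\le r$, be independent
indeterminates. They define $d+1$ generic linear forms
\[
\ell_i=u_{i0}X_0+\dots+u_{ir}X_r,\qquad i=0,\dots,d.
\]
\end{paragraf}

\begin{lemma}\label{lem:chain}
Suppose that $A=k$ is a field and that $\dim_kQ_d\le d$. Put $K=k(u)$ and
$Q'=Q\otimes_kK$. Then $\ell_iQ'_{d-1}=Q'_d$ for some $i$.
\end{lemma}

\begin{proof}
The subspaces $W_i=\ell_0\cdots\ell_{i-1}Q'_{d-i}$ form a chain
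\[
Q'_d=W_0\supseteq W_1\supseteq\dots\supseteq W_{d+1}=0.
\]
As $\dim_KQ'_d\le d$, these $d+1$ inclusions cannot all be strict. So for some
$i\le d$ we have
\begin{equation}\label{eq:stall}
W_i=W_{i+1}\subseteq\ell_iQ'_{d-1}.
\end{equation}
Let $L=k(u_{i0},\dots,u_{ir})$, and let $C$ be the cokernel of
$\ell_i\colon Q_{d-1}\otimes_kL\to Q_d\otimes_kL$, so that
$C\otimes_LK=Q'_d/\ell_iQ'_{d-1}$. By \eqref{eq:stall}, for each $q\in Q_{d-i}$
the element
\[
\ell_0\cdots\ell_{i-1}q=\sum_{j_0,\dots,j_{i-1}}
X_{j_0}\cdots X_{j_{i-1}}q\otimes u_{0,j_0}\cdots u_{i-1,j_{i-1}}
\]
vanishes in $C\otimes_LK$. The products $u_{0,j_0}\cdots u_{i-1,j_{i-1}}$ are
distinct monomials in indeterminates that do not occur in $\ell_i$, so they are
linearly independent over $L$. Hence every $X_{j_0}\cdots X_{j_{i-1}}q$ vanishes
in $C$. These elements span $S_iQ_{d-i}=Q_d$, and therefore $C=0$.
\end{proof}

\begin{example}
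The bound in the lemma cannot be relaxed to $d+1$, as $Q=k[X_0,X_1]$ shows. Nor
can the field extension be omitted. Indeed, the quotient
$Q=\mathbb F_2[X_0,X_1]/(X_0^2X_1+X_0X_1^2)$ has $\dim Q_3=3$, but $Q/\ell Q$ is
a polynomial ring in one variable for each nonzero linear form $\ell$ over
$\mathbb F_2$.
\end{example}

\section{Multiplication in higher degree}

The second step works over any ring and involves no assumption on ranks.

\begin{proposition}\label{prop:inverse}
Suppose that $N$ is generated in degrees at most $d$. Let $\ell\in S_1$ be such
that $\ell\colon Q_{d-1}\to Q_d$ is surjective and $\ell\colon Q_d\to Q_{d+1}$
is injective. Then $\ell\colon Q_t\to Q_{t+1}$ is bijective for all $t\ge d$.
\end{proposition}

\begin{proof}
All these maps are surjective by \eqref{eq:onto}. It is enough to show that
$\ell\colon Q_{d+1}\to Q_{d+2}$ is injective, for then the hypotheses hold with
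$d+1$ in place of $d$, and we conclude by induction.

Write $\overline m$ for the class in $Q$ of $m\in M$. As
$\ell\colon Q_d\to Q_{d+1}$ is bijective, the equation
$\ell\sigma(m)=\overline m$ defines an $A$-linear map
$\sigma\colon M_{d+1}\to Q_d$. Define an $A$-linear map
$\rho\colon M_{d+2}\to Q_{d+1}$ on the basis of monomials
$X_0^{a_0}\cdots X_r^{a_r}e_h$ by
\[
\rho(X_im)=X_i\sigma(m),\qquad m\in M_{d+1}\text{ a monomial}.
\]
To see that this is unambiguous, suppose that $X_im=X_jm'$ with $i\ne j$. Then
$m=X_jw$ and $m'=X_iw$ for a monomial $w\in M_d$. Choose $v\in Q_{d-1}$ with
$\overline w=\ell v$. Then $\sigma(m)=X_jv$ and $\sigma(m')=X_iv$, so that
\[
X_i\sigma(m)=X_iX_jv=X_j\sigma(m').
\]

By linearity, $\rho(fm)=f\sigma(m)$ for all $f\in S_1$ and $m\in M_{d+1}$. Since
$\sigma$ vanishes on $N_{d+1}$, the map $\rho$ vanishes on $S_1N_{d+1}=N_{d+2}$,
and so induces a map $Q_{d+2}\to Q_{d+1}$. This is a left inverse of
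multiplication by $\ell$, because $\rho(\ell m)=\ell\sigma(m)=\overline m$.
\end{proof}

\section{The persistence theorem over an arbitrary ring}

We lift Lemma~\ref{lem:chain} to local rings by the usual enlargement of the
residue field.

\begin{lemma}\label{lem:lift}
Suppose that $A$ is local and that $Q_d$ is free of rank $n\le d$. Then there is
a faithfully flat local $A$-algebra $B$, and a linear form $\ell$ with
coefficients in $B$, such that
$\ell\colon Q_{t-1}\otimes_AB\to Q_t\otimes_AB$ is surjective for all $t\ge d$.
\end{lemma}

\begin{proof}
Let $\m$ be the maximal ideal of $A$, let $k=A/\m$, and let $B$ be the
localization of $A[u]$ at the prime ideal $\m A[u]$. The homomorphism $A\to B$
is flat and local, hence faithfully flat, and $B$ has residue field $K=k(u)$. By
Lemma~\ref{lem:chain}, applied to $Q\otimes_Ak$, there is an $i$ such that the
cokernel of $\ell_i\colon Q_{d-1}\otimes_AB\to Q_d\otimes_AB$ vanishes after
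tensoring with $K$. This cokernel is finitely generated, so it is zero by
Nakayama's lemma. Take $\ell=\ell_i$ and apply \eqref{eq:onto}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
A finitely generated module is locally free of rank $n$ exactly when its
localizations at all primes are free of rank $n$ \cite[Tag~00NX]{Stacks}. So we
may assume that $A$ is local. Take $B$ and $\ell$ as in Lemma~\ref{lem:lift}.
The map $\ell\colon Q_d\otimes_AB\to Q_{d+1}\otimes_AB$ is a surjection between
free modules of rank $n$, and is therefore bijective.
Proposition~\ref{prop:inverse} now gives
\[
Q_t\otimes_AB\cong Q_d\otimes_AB\cong B^n\qquad\text{for all }t\ge d.
\]
In particular, the fiber of $Q_t$ over the residue field of $A$ has dimension
$n$, so Nakayama's lemma provides a surjection $A^n\to Q_t$. Over $B$ this
becomes a surjection between free modules of rank $n$, hence an isomorphism. By
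faithful flatness, $A^n\to Q_t$ is an isomorphism.
\end{proof}

\begin{remark}
The inequality $n\le d$ enters only through the chain in Lemma~\ref{lem:chain}.
The bound on the degrees of the generators of $N$ enters only when $\rho$ is
shown to factor through $Q_{d+2}$.
\end{remark}

\section{Fitting ideals and the Quot scheme of points}

It remains to deduce the two other main results of \cite{SS}. Recall that the
Fitting ideals of a finitely generated $A$-module $E$ can be computed from any
presentation, and that they commute with base change
\cite[Section~20.2]{Eis}. In particular, if $E=A^n/R$, then $\Fitt_j(E)=A$ for
$j\ge n$, while $\Fitt_{n-1}(E)$ is generated by the coordinates of the elements
of $R$. In other words, $\Fitt_{n-1}(E)$ is the smallest ideal $I$ with
$R\subseteq IA^n$.

\begin{theorem}\label{thm:fitting}
Suppose that $N$ is generated in degrees at most $d$, and that $Q_d$ is locally
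free of rank $n\le d$. Then $\Fitt_j(Q_t)=A$ for all $j\ge n$ and $t\ge d$, and
\[
\Fitt_{n-1}(Q_t)=\Fitt_{n-1}(Q_{d+1})\qquad\text{for all }t\ge d+1.
\]
\end{theorem}

\begin{proof}
An equality of ideals can be checked locally, and also after a faithfully flat
extension \cite[Theorem~7.5]{Mat}. By Lemma~\ref{lem:lift}, we may thus assume
that $Q_d=A^n$ and that there is a linear form $\ell$ for which
$\ell^{t-d}\colon A^n\to Q_t$ is surjective for every $t\ge d$. This proves the
first assertion.

Let $R_t$ be the kernel of this surjection, let $I=\Fitt_{n-1}(Q_{d+1})$, and
let $t\ge d+1$. From $R_{d+1}\subseteq R_t$ we get
$I\subseteq\Fitt_{n-1}(Q_t)$. Conversely, $R_{d+1}\subseteq IA^n$, so both
$Q_d/IQ_d$ and $Q_{d+1}/IQ_{d+1}$ are free of rank $n$ over $A/I$. By
Theorem~\ref{thm:a}, the module $Q_t/IQ_t$ is locally free of rank $n$ over
$A/I$. The surjection $(A/I)^n\to Q_t/IQ_t$ is therefore bijective. Thus
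$R_t\subseteq IA^n$, that is, $\Fitt_{n-1}(Q_t)\subseteq I$.
\end{proof}

As in \cite{SS}, the passage to Quot schemes uses the following result of
Skjelnes. It played no part in the proofs above.

\begin{theorem}[{\cite[Theorem~4.7]{Skj}}]\label{thm:skjelnes}
In the situation of Theorem~\ref{thm:b}, the scheme $\Quot^n$ is the closed
subscheme of $G$ defined by the ideal
$\sum_{s\ge1}\Fitt_{n-1}(\mathcal E_{d+s})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Cover $G$ by affine open subschemes $\Spec(A')$ over which $V$ becomes free. On
such an open subscheme, let $N$ be the submodule of
$\Sym_{A'}(V\otimes_AA')^{\oplus p}$ generated in degree $d$ by the sections of
$\mathcal R$, and let $Q$ be the quotient. Then $Q_d$ is locally free of rank
$n$, and $\mathcal E_{d+s}$ is the sheaf associated with $Q_{d+s}$. By
Theorem~\ref{thm:fitting}, every summand in Theorem~\ref{thm:skjelnes} equals
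$\Fitt_{n-1}(\mathcal E_{d+1})$.
\end{proof}

\begin{thebibliography}{ABM09}

\bibitem[ABM09]{ABM}
M.~E. Alonso, J.~Brachat, and B.~Mourrain, \emph{The Hilbert scheme of points
and its link with border basis}, arXiv:0911.3503.

\bibitem[BS87]{BS}
D.~Bayer and M.~Stillman, \emph{A criterion for detecting $m$-regularity},
Invent. Math. \textbf{87} (1987), 1--11.

\bibitem[Cav05]{Cav}
G.~Caviglia, \emph{A theorem of Eakin and Sathaye and Green's hyperplane
restriction theorem}, arXiv:math/0510397.

\bibitem[Del14]{Del}
R.~Dellaca, \emph{Gotzmann regularity for globally generated coherent sheaves},
arXiv:1410.8612.

\bibitem[ES76]{ES}
P.~Eakin and A.~Sathaye, \emph{Prestable ideals}, J. Algebra \textbf{41}
(1976), 439--454.

\bibitem[Eis95]{Eis}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem[Gas97]{Gas}
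V.~Gasharov, \emph{Extremal properties of Hilbert functions}, Illinois J. Math.
\textbf{41} (1997), 612--629.

\bibitem[Got78]{Got}
G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom
eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.

\bibitem[Gre14]{Grc}
O.~Greco, \emph{Green's hyperplane restriction theorem: an extension to
modules}, arXiv:1403.4862.

\bibitem[Gre89]{Gre}
M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results
of Macaulay and Gotzmann}, Algebraic curves and projective geometry (Trento,
1988), Lecture Notes in Math., vol.~1389, Springer, 1989, pp.~76--86.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mou99]{Mou}
B.~Mourrain, \emph{A new criterion for normal form algorithms}, Applied algebra,
algebraic algorithms and error-correcting codes, Lecture Notes in Comput. Sci.,
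vol.~1719, Springer, 1999, pp.~430--443.

\bibitem[SS14]{SS}
G.~S\ae d\'en St\aa hl, \emph{Gotzmann's persistence theorem for finite
modules}, arXiv:1411.7940.

\bibitem[Skj14]{Skj}
R.~M. Skjelnes, \emph{Quot schemes in Grassmannians}, arXiv:1405.3778.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
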